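\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\CRes}{\operatorname{CRes}}
\newcommand{\supp}{\operatorname{supp}}

\title{A Short Proof of the Resultant Construction of\\ Rigidity Circuits and Their Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mali\'c and Streinu proved that every circuit of the 2D rigidity matroid is built from copies of $K_4$ by \emph{combinatorial resultants}, and hence that its \emph{circuit polynomial} can be computed by classical resultants and factorization. Their proof passes to $3$-connected components and applies a structure theorem of Berg and Jord\'an. We replace it by a degree count, one use of the augmentation axiom and one use of circuit elimination. Connectivity plays no role, and there are no cases. The argument produces every decomposition of a circuit into two circuits with fewer vertices, so these decompositions can be listed in polynomial time.
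\end{abstract}

\section{Introduction.}

This paper revisits the solution given by Mali\'c and Streinu \cite{MS21,MS23} to a problem in distance geometry.

\subparagraph{Main Problem.}
\emph{Find the irreducible polynomial relation among the squared edge lengths of a rigidity circuit, starting from the relation for $K_4$ and eliminating one variable at a time.}

\medskip
A rigidity circuit is a minimal graph whose edge lengths, for points in the plane, are algebraically dependent. The relation among the squared lengths is its \emph{circuit polynomial}. It gives an equation for any one of the distances in terms of the others.

\subparagraph{Combinatorial resultants.}
Eliminating a variable from two polynomials has a counterpart on graphs. If $A$ and $B$ are distinct graphs sharing an edge $e$, their \emph{combinatorial resultant} is
\[
\CRes(A,B,e)=(A\cup B)-e,
\]
on the vertex set $V(A)\cup V(B)$. Following \cite{MS23}, a \emph{combinatorial circuit-resultant (CCR) tree} for a circuit $C$ on $n$ vertices is a binary tree with root $C$ in which:
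\begin{enumerate}
\item[(a)] every node is a circuit;
\item[(b)] a node at distance $l$ from the root has at most $n-l$ vertices;
\item[(c)] every internal node is a combinatorial resultant of its two children;
\item[(d)] every leaf is a $K_4$.
\end{enumerate}

\subparagraph{Overview of Results.}
The main result of \cite{MS23} has a combinatorial part and an algebraic part, which are Theorems 1 and 2 there. We prove both.

\begin{theorem}[Mali\'c--Streinu]\label{thm:comb}
Every rigidity circuit has a CCR tree.
\end{theorem}

\begin{theorem}[Mali\'c--Streinu]\label{thm:alg}
The circuit polynomial of a rigidity circuit can be computed along any of its CCR trees, starting from the $K_4$ polynomials at the leaves. At a node $C=\CRes(A,B,e)$, the resultant $\Res(p_A,p_B,x_e)$ of the circuit polynomials of the children is non-zero. Up to scalars and multiplicity, exactly one of its irreducible factors lies in the Cayley-Menger ideal, and this factor is the circuit polynomial $p_C$.
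\end{theorem}

The difficulty lies in Theorem~\ref{thm:comb}, and our contribution is its proof. Delete from a circuit $C$ two non-adjacent vertices $a$ and $b$ of degree $3$. The remaining graph is one edge short of being minimally rigid. If $e$ is \emph{any} edge that completes it, then $C-a+e$ and $C-b+e$ contain two different circuits, and their combinatorial resultant is $C$.

\subparagraph{Related work.}
The proof in \cite{MS23} has two cases. A circuit that is not $3$-connected is split along separating pairs, using Tutte's decomposition \cite{Tutte} and the $2$-sum lemmas of Berg and Jord\'an \cite[Lemmas 4.1 and 4.2]{BJ}. A $3$-connected circuit is handled with \cite[Theorem 3.8]{BJ}, a main step in the proof of Connelly's conjecture on such circuits. That theorem supplies a vertex $a$ of degree $3$ and an edge $e$ between two of its neighbours such that \emph{all} of $C-a+e$ is a circuit. The later account \cite{MS23b} follows the same route, and we know of no other proof.

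We take from Mali\'c and Streinu the use of two non-adjacent vertices $a,b$ of degree $3$, and the idea of finding the second circuit inside $C-b+e$. What is new is that the first circuit can be found in the same way. One then only has to keep the two circuits distinct, and the augmentation axiom provides an edge $e$ that does so. None of the three structural tools above is needed.

The degree counts we use are standard (see \cite{BJ}) and are proved below. Tyomkyn \cite[Section 5]{Tyomkyn} applies circuit elimination to circuits with a separating pair. The passage from Theorem~\ref{thm:comb} to Theorem~\ref{thm:alg} is not new: it follows \cite{MS23} and Rosen, Sidman and Theran \cite{RST}, who derive circuit elimination in algebraic matroids from resultants.

\subparagraph{Overview of the paper.}
Section~\ref{sec:prelim} recalls the rigidity matroid. Section~\ref{sec:comb} proves Theorem~\ref{thm:comb} and draws an algorithmic consequence. Section~\ref{sec:prelimAlg} collects the classical algebraic facts, and Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}.

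\section{Preliminaries: sparsity and circuits.}\label{sec:prelim}

\subparagraph{Notation.}
A graph $G$ is identified with its edge set, a subset of the edges of a fixed complete graph $K_N$. Thus $|G|$ is its number of edges, and $V(G)$ is the set of their endpoints. We write $G+e$ and $G-e$ for adding and deleting an edge, and $G-v$ for deleting all edges at a vertex $v$.

\subparagraph{The rigidity matroid.}
A graph is \emph{independent}, or $(2,3)$-sparse, if every set of $m\ge2$ vertices spans at most $2m-3$ of its edges. Otherwise it is \emph{dependent}. A \emph{(rigidity) circuit} is a minimal dependent graph. A \emph{Laman graph} is an independent graph with $m$ vertices and $2m-3$ edges. Every set of $m\ge2$ vertices carries one: take an edge and join all the other vertices to both of its ends.

The independent graphs are the independent sets of a matroid \cite{Whiteley}. We use this only through two axioms, valid in every matroid \cite[Section 1.1]{Oxley}.
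\begin{description}
\item[Augmentation.] If $H$ and $L$ are independent and $|H|<|L|$, then $H+e$ is independent for some $e\in L\setminus H$.
\item[Circuit elimination.] If $A$ and $B$ are distinct circuits and $e\in A\cap B$, then $(A\cup B)-e$ is dependent.
\end{description}

\begin{lemma}\label{lem:degrees}
A circuit $C$ on $n$ vertices has $2n-2$ edges and minimum degree $3$. Either $C$ is a $K_4$, or it has two non-adjacent vertices of degree $3$.
\end{lemma}

\begin{proof}
By minimality, the only vertex set violating the sparsity count is $V(C)$, and it does so by exactly one edge. Hence $|C|=2n-2$, and $n\geq 4$ because $C$ is a simple graph. For each vertex $v$ the graph $C-v$ is independent, so $2n-2-\deg v\le 2(n-1)-3$, that is, $\deg v\ge3$. The degrees sum to $4n-4$, so at least four vertices have degree exactly $3$. If four of them are pairwise adjacent, they span a $K_4$, which is dependent and therefore equals $C$.
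\end{proof}

\section{Constructing circuits by combinatorial resultants.}\label{sec:comb}

\subsection{Proof of Theorem~\ref{thm:comb}.}

\begin{proposition}\label{prop:split}
Let $C$ be a circuit on $n$ vertices, and let $a,b$ be non-adjacent vertices of degree $3$. Then $C=\CRes(A,B,e)$ for some edge $e$ and circuits $A,B$ with $V(A)\subseteq V(C)\setminus\{a\}$ and $V(B)\subseteq V(C)\setminus\{b\}$.
\end{proposition}

\begin{proof}
Put $W=V(C)\setminus\{a,b\}$ and $H=C-a-b$. The graph $H$ is independent and has $(2n-2)-6=2|W|-4$ edges, one fewer than a Laman graph on $W$. By augmentation there is an edge $e\notin H$, with both ends in $W$, such that $H+e$ is independent. Since $H$ contains all edges of $C$ inside $W$, we have $e\notin C$.

Each of $C-a+e$ and $C-b+e$ has $2(n-1)-2$ edges on $n-1$ vertices, so there are circuits
\[
A\subseteq C-a+e,\qquad B\subseteq C-b+e.
\]
Both contain $e$, because $C-a$ and $C-b$ are independent. They are distinct, because $A\cap B$ lies in the independent graph $H+e$. By circuit elimination, $(A\cup B)-e$ is dependent. It is contained in the circuit $C$, so it equals $C$.
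\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
We use induction on the number $n$ of vertices. A $K_4$ is its own CCR tree. By Lemma~\ref{lem:degrees} and Proposition~\ref{prop:split}, any other circuit $C$ is a combinatorial resultant of two circuits on at most $n-1$ vertices. Attaching their CCR trees below the root $C$ gives a tree satisfying (a)--(d).
\end{proof}

\subparagraph{Remark.}
Each step is also \emph{circuit-valid} in the sense of \cite{MS23}, which asks in addition that the common subgraph of $A$ and $B$ be Laman. As noted there, this is automatic: $A\cap B$ is independent, and
\[
|A\cap B|=|A|+|B|-|C|-1=2|V(A)\cap V(B)|-3.
\]

\subparagraph{Example.}
Let $C$ be the ``double banana'', the union of the complete graphs on $\{1,2,3,4\}$ and $\{3,4,5,6\}$ with the edge $34$ removed. For $a=1$ and $b=6$, the graph $H$ is the cycle $2,3,5,4$, and $e$ may be either diagonal. The choice $e=34$ gives two copies of $K_4$. The choice $e=25$ gives two $4$-wheels, with centers $5$ and $2$. These are the two decompositions of this circuit shown in \cite{MS23}.

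\subsection{Algorithmic aspects.}

This subsection is not needed for Theorems~\ref{thm:comb} and~\ref{thm:alg}. It shows that the construction above misses no decomposition into smaller circuits.

The triple $(a,b,e)$ determines $A$ and $B$. Indeed, two distinct circuits in $C-a+e$ would both contain $e$, and eliminating $e$ would make $C-a$ dependent. The same holds for $b$.

\begin{proposition}\label{prop:all}
Let $C=\CRes(A,B,e)$, where $A,B,C$ are circuits and both $A$ and $B$ have fewer vertices than $C$. Then $C$ has non-adjacent vertices $a,b$ of degree $3$, not incident to $e$, such that $C-a-b+e$ is independent, $A\subseteq C-a+e$ and $B\subseteq C-b+e$.
\end{proposition}

\begin{proof}
Let $Y=V(C)\setminus V(A)$, a non-empty proper subset of $V(C)$. The $2|V(A)|-3$ edges of $A-e$ lie in $C$ and avoid $Y$, so at most $2|Y|+1$ edges of $C$ meet $Y$. At most $2|Y|-2$ of them have both ends in $Y$ (this bound also covers $|Y|=1$). The degrees in $C$ of the vertices of $Y$ therefore sum to less than $4|Y|$, and some $a\in Y$ has degree $3$. In the same way, some $b\in V(C)\setminus V(B)$ has degree $3$.

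Every vertex and every edge of $C$ belongs to $A$ or to $B$. Hence $b\in V(A)$, $a\neq b$ and $ab\notin C$. The edge $e\in A\cap B$ avoids $a$ and $b$, and the two inclusions hold by the choice of $a$ and $b$. Finally, $A$ is the only circuit in $C-a+e$ and it passes through $b$, so $C-a-b+e$ is independent.
\end{proof}

\begin{corollary}\label{cor:list}
A circuit on $n$ vertices has $O(n^4)$ representations as a combinatorial resultant of two circuits with fewer vertices, and they can be listed in polynomial time.
\end{corollary}

\begin{proof}
By Propositions~\ref{prop:split} and~\ref{prop:all}, it suffices to go through the $O(n^4)$ triples $(a,b,e)$ in which $a,b$ are non-adjacent vertices of degree $3$ and $e\notin C$ joins two other vertices of $C$. Whenever $C-a-b+e$ is independent, we record $e$ and the circuits in $C-a+e$ and $C-b+e$, discarding repetitions. Independence can be tested in polynomial time by the pebble game \cite{LS}. In a graph with a unique circuit, that circuit consists of the edges whose deletion leaves an independent graph.
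\end{proof}

For circuits that are not $3$-connected, the method given in \cite{MS23b} for listing all these representations is an exponential-time search over vertex subsets.

\section{Preliminaries: the Cayley-Menger ideal and resultants.}\label{sec:prelimAlg}

To each edge $e=ij$ of $K_N$ we attach a variable $x_e=x_{ij}=x_{ji}$, and $\Q[G]$ denotes the polynomial ring in the variables of a graph $G$. The \emph{support} $\supp f$ of a polynomial is the graph formed by the variables occurring in it.

\subparagraph{The Cayley-Menger ideal.}
Consider the symmetric matrix indexed by $0,1,\dots,N$ that has zero diagonal, entries $1$ elsewhere in row and column $0$, and entries $x_{ij}$ in the remaining positions. Its $5\times5$ minors generate the \emph{Cayley-Menger ideal} $\CM_N$. The following classical facts set up the problem, here as in \cite{MS23}.
\begin{enumerate}
\item[(F1)] The ideal $\CM_N$ is the kernel of the substitution $x_{ij}\mapsto(s_i-s_j)^2+(t_i-t_j)^2$, where the $s_i,t_i$ are indeterminates. In particular, it is prime. (In Gram coordinates this is the second fundamental theorem for the orthogonal group \cite{Weyl}; see also \cite{Borcea}.)
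\item[(F2)] We have $\CM_N\cap\Q[G]=\{0\}$ if and only if $G$ is independent. Indeed, by (F1) and the Jacobian criterion \cite[Section 2]{ER}, the first condition says that the rows of the generic rigidity matrix of $G$ are linearly independent. By the theorem of Pollaczek-Geiringer and Laman \cite{PG,Laman}, this holds exactly when $G$ is $(2,3)$-sparse.
\item[(F3)] The principal minor on $0$ and four vertices, called their \emph{Cayley-Menger determinant}, is irreducible \cite{DS}.
\end{enumerate}

\subparagraph{Resultants.}
Let $R$ be a polynomial ring over $\Q$, and let $f,g\in R[x]$ have positive degree in $x$. Their Sylvester resultant $\Res(f,g,x)$ lies in $\langle f,g\rangle\cap R$, and it vanishes if and only if $f$ and $g$ have a common factor of positive degree in $x$ (see \cite[Chapter 3, \S6]{CLO} or \cite{RST}). In particular:
\begin{enumerate}
\item[(F4)] If $f,g\in\CM_N$ are irreducible, are not proportional, and both involve $x_e$, then $\Res(f,g,x_e)$ is a non-zero element of $\CM_N$ with support in $(\supp f\cup\supp g)-e$.
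\end{enumerate}

\section{From a CCR tree to the circuit polynomial.}\label{sec:alg}

The next lemma defines circuit polynomials. It goes back to Dress and Lov\'asz \cite{DL}, and the proof is that of \cite{RST}.

\begin{lemma}\label{lem:poly}
For a circuit $C$, the ideal $\CM_N\cap\Q[C]$ contains an irreducible polynomial $p_C$, unique up to a scalar. It has support $C$ and divides every element of this ideal.
\end{lemma}

\begin{proof}
By (F2) the ideal is non-zero, and each of its non-zero elements has support exactly $C$. By (F1) each such element has an irreducible factor in the ideal. If two irreducible elements were not proportional, then (F4), applied at any $e\in C$, would give a non-zero element of the ideal not involving $x_e$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
A CCR tree exists by Theorem~\ref{thm:comb}. Take any one, and process it from the leaves to the root. At a leaf, the circuit polynomial is a Cayley-Menger determinant, by (F3).

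At a node $C=\CRes(A,B,e)$, the polynomials $p_A$ and $p_B$ are irreducible and involve $x_e$. They are not proportional, since their supports $A$ and $B$ differ. By (F4), $r=\Res(p_A,p_B,x_e)$ is a non-zero element of $\CM_N\cap\Q[C]$. All factors of $r$ lie in $\Q[C]$. By Lemma~\ref{lem:poly}, $p_C$ divides $r$, and any irreducible factor of $r$ in $\CM_N$ is proportional to $p_C$. Factoring $r$ and testing the factors for membership in $\CM_N$ therefore yields $p_C$.
\end{proof}

\section{Concluding Remarks.}

For a $3$-connected circuit on $n\geq5$ vertices, the Berg--Jord\'an theorem lets Mali\'c and Streinu choose one child with exactly $n-1$ vertices. This feature of their construction is not required by either theorem or by the definition of a CCR tree, and we do not reprove it. By Proposition~\ref{prop:all}, their decompositions, including the $2$-sums, correspond to particular choices of $(a,b,e)$ in ours.

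The choice matters in practice. For the double banana, the two diagonals in our example lead to resultants of degrees $8$ and $48$ \cite{MS23}. Corollary~\ref{cor:list} makes all the choices at a single node available in polynomial time. It does not settle the question, raised in \cite{MS23}, of how to select an entire tree that makes the algebraic computation cheapest.

\end{document}
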